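\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline{u}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\inte}{int}

\title[Existence Duality with Hard Budget Constraints]{The Generic Equilibrium Existence Duality:\\ Indivisibilities \& Hard Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Equilibrium Existence Duality of Baldwin, Edhan, Jagadeesan, Klemperer, and Teytelboym reduces the existence of competitive equilibrium with indivisible goods and income effects to its existence in a family of transferable utility ``Hicksian'' economies. It assumes that budget constraints never bind and that money can compensate for any loss of goods. We drop both assumptions, and we allow utility to jump as money increases. We show that equilibria exist for all divisions of the ownership of goods and almost all endowments of money if and only if they exist in the Hicksian economies. A second characterization covers agents who can spend their very last unit of money. Consequences include a Unimodularity Theorem with budget constraints, an exact criterion for generic existence with budget-constrained quasilinear bidders, and generic existence in housing markets for all continuous utility functions.
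\end{abstract}
\maketitle

\section{Introduction}

This paper characterizes when markets for indivisible goods generically have competitive equilibria if agents can run out of money. The characterization reduces the question to one about economies with transferable utility.

Our starting point is the Equilibrium Existence Duality of \citet{BEJKT} (see also \citealp{BJKT}). For each profile of utility levels, those authors form a ``Hicksian economy,'' in which an agent values a bundle by how little money she needs alongside it to reach her utility level. They prove that equilibria exist at all endowments exactly when all Hicksian economies have equilibria. Their theorem rests on a boundary condition with two parts. Money is \emph{essential}: no bundle of goods is worth approaching one's borrowing limit for. And money is \emph{compensating}: enough of it makes up for any loss of goods. The first part excludes even a bidder who values an object at 2 and has only 1 to spend. With two such bidders the theorem is false, as every price attracts either both of them or neither.

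Our main result is that, without the boundary condition, the duality survives outside a negligible set of endowments. We allow borrowing limits that bind and that depend on the goods held, utility that is bounded in money, and utility that jumps as money increases. The Generic Equilibrium Existence Duality (Theorem~\ref{thm:main}) says that the Hicksian economies have equilibria if and only if, however the ownership of goods is divided into shares, equilibria exist for almost all endowments of money. For continuous utility, the exceptional endowments lie in a closed null set. If money is also essential, there are no exceptions, and we recover the original theorem without its compensation assumption. Examples show that ``almost all'' cannot be improved to ``all'' and that shares cannot be dispensed with.

As in \citet{BEJKT}, Theorem~\ref{thm:main} requires consumption of money to stay strictly above the borrowing limit. Much of the literature instead lets agents reach the limit, and this detail matters for existence. Theorem~\ref{thm:closed} treats that case. There, generic existence is equivalent to two conditions together: the Hicksian economies have equilibria, and the Second Welfare Theorem holds generically. These conditions are equivalent under the boundary condition, but without it neither implies the other. For quasilinear agents with budgets, the second follows from the first. Equilibria then exist generically if and only if they exist with transferable utility whenever the constrained agents' valuations are capped at arbitrary levels (Theorem~\ref{thm:caps}).

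Two papers are closest to ours. \citet{JT} studied hard budget constraints under net substitutability. They obtained quasiequilibria and stable outcomes, and showed that competitive equilibria can fail to exist. Recently, \citet{MT} considered housing markets, in which each agent consumes one item and a nonnegative amount of money. They proved existence for a dense set of money endowments, and for generic money endowments when utility functions are definable (for example, given by finite formulas involving arithmetic, exponentials, and logarithms). Our conditions apply to arbitrary multi-item demand and are necessary as well as sufficient. Even for housing markets our conclusion is stronger, as it removes definability (Corollary~\ref{cor:house}).

Other work changes the equilibrium concept, by allowing rationing \citep{HZ}, lotteries \citep{GPZ}, or approximate market clearing \citep{NV}. For lotteries, \citet{NT} relate existence to existence with transferable utility. \citet{BNT} studied generic budgets when money has no consumption value.

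Section~\ref{sec:setting} sets up the model, and Section~\ref{sec:duality} presents the main theorem. Section~\ref{sec:types} applies it to demand types. Section~\ref{sec:closed} treats budgets that can be exhausted, Section~\ref{sec:auctions} gives applications to auctions, and Section~\ref{sec:conclusion} concludes. The two duality theorems are proved in Appendices~\ref{app:main} and~\ref{app:closed}.

\section{The Setting}\label{sec:setting}

A finite set $J$ of $n$ agents trade money and a finite set $I$ of indivisible goods. The total endowment of goods is $y\in\Z^I$, and the price of money is 1.

\subsection{Preferences and Endowments}

Agent $j$ has a finite, nonempty set $Z^j\subseteq\Z^I$ of feasible bundles of goods, and a \emph{borrowing limit} $\ell^j(z)\in[-\infty,\infty)$ for each $z\in Z^j$. The dependence on $z$ lets goods serve as collateral. Her consumption set is
\[X^j=\{(\mu,z)\mid z\in Z^j,\ \mu>\ell^j(z)\}.\]
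Her utility function $U^j:X^j\to\R$ is strictly increasing and left-continuous in money. If $\ell^j(z)=-\infty$, we require that $U^j(\mu,z)\to-\infty$ as $\mu\to-\infty$. This last requirement rules out an infinite willingness and ability to pay, which would make Hicksian valuations infinite. We make no other standing assumptions.

Write $U^j(\mu^+,z)$ for the limit from the right, and put $U^j(\ell^j(z),z)=-\infty$.

\begin{definition}
A \emph{jump} of agent $j$ is a pair $(\mu,z)\in\R\times Z^j$ with $\mu\ge\ell^j(z)$ and $U^j(\mu,z)<U^j(\mu^+,z)$.
\end{definition}

A jump at $\mu=\ell^j(z)$ is a hard budget constraint. Other jumps can reflect, for example, a fixed cost of borrowing. By monotonicity, there are at most countably many jumps. There are finitely many if utility is continuous on $X^j$.

\begin{example}[The Boundary Condition]\label{eg:old}
\citet{BEJKT} assume that $\ell^j$ is constant and that $U^j$ is continuous. After a rescaling of utility, their boundary condition reads
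\begin{equation}\label{eq:limits}
\lim_{\mu\downarrow\ell^j}U^j(\mu,z)=-\infty\quad\text{and}\quad\lim_{\mu\to\infty}U^j(\mu,z)=\infty\qquad\text{for all }z\in Z^j.
\end{equation}
In this case there are no jumps.
\end{example}

\begin{example}[Quasilinear Utility]\label{eg:ql}
Let $U^j(\mu,z)=\mu+V^j(z)$ for a \emph{valuation} $V^j:Z^j\to\R$. We call $j$ \emph{unconstrained} if $\ell^j=-\infty$ and \emph{budget-constrained} if $\ell^j=0$. The second case violates (\ref{eq:limits}). Utility is \emph{transferable} if all agents are quasilinear and unconstrained.
\end{example}

An \emph{allocation} is a profile $x\in\prod_jZ^j$ with $\sum_jx^j=y$. An \emph{ownership profile} is a profile $w\in\prod_j\conv(Z^j)$ with $\sum_jw^j=y$; we assume that one exists. Thus agents may own shares of a good, as heirs own shares of a house, although they consume only whole units. Given $w$, the set of \emph{money endowments} is
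\[W(w)=\{m\in\R^J\mid (m^j,w^j)\in\conv(X^j)\text{ for all }j\}.\]
It is a product of open intervals that are unbounded above. If $w$ is an allocation and $(m^j,w^j)\in X^j$ for all $j$, we speak of a \emph{whole-unit endowment}. These are the endowments that \citet{BEJKT} consider.

\begin{definition}
A \emph{competitive equilibrium} at $(m,w)$ is a price vector $p\in\R^I$ and an allocation $x$ such that, for each $j$, the bundle $(m^j+p\cdot(w^j-x^j),x^j)$ lies in $X^j$ and maximizes $U^j$ over $\{(\mu,z)\in X^j\mid \mu+p\cdot z\le m^j+p\cdot w^j\}$.
\end{definition}

\subsection{Hicksian Valuations and the Hicksian Economies}

For $z\in Z^j$ and $u^j\in\R$, let
\[S^j(z;u^j)=\inf\{\mu>\ell^j(z)\mid U^j(\mu,z)\ge u^j\}\in(-\infty,\infty].\]
This is the compensation function of \citet{DG}. In our setting it can be infinite, and it is constant in $u^j$ across each jump.

\begin{lemma}\label{lem:S}
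For all real $\mu\ge\ell^j(z)$,
\[S^j(z;u^j)<\mu\iff u^j<U^j(\mu,z),\qquad S^j(z;u^j)\le\mu\iff u^j\le U^j(\mu^+,z).\]
The function $S^j(z;\cdot):\R\to(-\infty,\infty]$ is continuous and nondecreasing, and tends to $\infty$ as $u^j\to\infty$. If $\mu=S^j(z;u^j)$ is finite and $(\mu,z)$ is not a jump, then $(\mu,z)\in X^j$ and $U^j(\mu,z)=u^j$.
\end{lemma}

\begin{proof}
In the first equivalence, ``$\Rightarrow$'' follows from strict monotonicity and ``$\Leftarrow$'' from left-continuity. Applying it to all $\mu'>\mu$ gives the second. Hence, for each real $\mu$, the set $\{u^j\mid S^j(z;u^j)<\mu\}$ is open and bounded above, and $\{u^j\mid S^j(z;u^j)\le\mu\}$ is closed. This gives continuity and the limit. Finally, $S^j(z;u^j)=\mu$ if and only if $U^j(\mu,z)\le u^j\le U^j(\mu^+,z)$, which gives the last statement.
\end{proof}

\begin{definition}
Let $Z^j(u^j)=\{z\in Z^j\mid S^j(z;u^j)<\infty\}$. The \emph{Hicksian valuation} of $j$ at $u^j$ is the function $-S^j(\cdot;u^j)$ on $Z^j(u^j)$. A profile $u\in\R^J$ is \emph{admissible} if $y\in\sum_j\conv(Z^j(u^j))$. The \emph{Hicksian economy} for $u$ is the transferable utility economy with these feasible sets and valuations.
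\end{definition}

Admissibility says just that the Hicksian economy has an ownership profile, and it is automatic under (\ref{eq:limits}). Agent $j$'s \emph{Hicksian demand} at $p$ is the set of minimizers of $S^j(z;u^j)+p\cdot z$ over $Z^j(u^j)$. An equilibrium of the Hicksian economy is a price vector and an allocation of bundles from agents' Hicksian demands.

A \emph{fractional allocation} is a profile $\lambda$ of probability distributions $\lambda^j$ on $Z^j$ with $\sum_j\sum_z\lambda^j(z)z=y$. The fractional allocations form a polytope $\Lambda$, which contains the allocations. We use the following form of linear programming duality.

\begin{fact}[\citealp{GT}; see also \citealp{BM}]\label{fac:LP}
If $\Lambda\neq\varnothing$, then for all real numbers $s^j(z)$,
\[\min_{\lambda\in\Lambda}\sum_j\sum_z\lambda^j(z)s^j(z)=\max_{p\in\R^I}\Big\{\sum_j\min_{z\in Z^j}\{s^j(z)+p\cdot z\}-p\cdot y\Big\}.\]
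Both $\lambda\in\Lambda$ and $p$ are optimal if and only if each $\lambda^j$ is supported on minimizers of $s^j(z)+p\cdot z$. Moreover, there is an optimal pair for which each support equals the set of minimizers (strict complementarity).
\end{fact}

The \emph{cost} of $\lambda$ at $u$ is $\sum_j\sum_z\lambda^j(z)S^j(z;u^j)$, where $0\cdot\infty=0$. Let $\widetilde C(u)$ be the least cost of a fractional allocation and $C(u)$ the least cost of an allocation (with $\min\varnothing=\infty$). Then $u$ is admissible if and only if $\widetilde C(u)<\infty$. In that case, Fact~\ref{fac:LP} for the sets $Z^j(u^j)$ shows that
\begin{equation}\label{eq:gap}
\text{the Hicksian economy for $u$ has an equilibrium}\iff C(u)=\widetilde C(u).
\end{equation}

\section{The Generic Equilibrium Existence Duality}\label{sec:duality}

We hold preferences and the total endowment of goods fixed. ``Almost all'' and ``null'' refer to Lebesgue measure, and sets of money endowments are called dense or closed relative to $W(w)$.

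\begin{theorem}[Generic Equilibrium Existence Duality]\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{c:dense} For every ownership profile, competitive equilibria exist for a dense set of money endowments.
\item\label{c:ae} For every ownership profile, competitive equilibria exist for almost all money endowments.
\item\label{c:hicks} The Hicksian economy for every admissible profile of utility levels has a competitive equilibrium.
\end{enumerate}
Suppose that these statements hold, and fix an ownership profile. If there are finitely many jumps, then the money endowments without an equilibrium lie in a closed null set. If there are no jumps, then equilibria exist for all money endowments.
\end{theorem}

Any condition that ensures existence with transferable utility therefore ensures generic existence with hard budget constraints, once it is imposed on Hicksian valuations. Conversely, if one Hicksian economy has no equilibrium, then for some ownership profile existence fails on an open set of money endowments.

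The original duality is a special case, and it needs only the first half of (\ref{eq:limits}).

\begin{corollary}\label{cor:old}
Suppose that there are no jumps and that an allocation exists. Then competitive equilibria exist at all whole-unit endowments if and only if \ref{c:hicks} holds.
\end{corollary}

To see why \ref{c:dense} implies \ref{c:hicks}, suppose that a fractional allocation reaches $u$ more cheaply than any allocation. Give agents the corresponding shares and slightly more than the corresponding money. At any prices, each agent can then afford more than her utility level, but the economy cannot deliver these levels to everyone.

The substance of the theorem is that \ref{c:hicks} implies \ref{c:ae}. A fixed-point argument over utility levels, as in \citet{BEJKT} and in the tradition of \citet{Negishi}, finds a Hicksian equilibrium at which expenditures equal incomes. This need not be a competitive equilibrium, because an agent may be placed exactly at a jump. Raising her utility level to the top of the jump costs nothing, and raising it slightly further moves her off the jump. A related idea, of passing to an efficient quasiequilibrium and then perturbing it, gives the density result of \citet{MT}. But such a perturbation changes the endowments that the equilibrium corresponds to.

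To keep endowments fixed, we use two observations. Since compensation functions are monotone, one rescaling of utility makes them all locally Lipschitz where they are finite. And Hicksian equilibrium prices, as solutions of a linear program, depend on compensations in a Lipschitz way. The regular-value method of \citet{Debreu} therefore applies with no smoothness assumption. For almost every endowment, the perturbation can be offset by small changes in all agents' utility levels. We can then remove the jumps one at a time. Appendix~\ref{app:main} gives the proof.

\subsection{Examples}

Theorem~\ref{thm:main} differs in form from the original duality in two ways: it excepts a null set, and it quantifies over shares. Both changes are needed. The first example is well known.

\begin{example}[The Null Set Is Needed]
An unconstrained seller owns one object, which she values at 0. Two budget-constrained buyers value it at 2. Every Hicksian economy is a single-object auction, so \ref{c:hicks} holds. But if each buyer has one unit of money, then both demand the object at prices below 1, and nobody demands it at other prices.
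\end{example}

\begin{example}[Shares Are Needed]\label{eg:shares}
There is one unit of each of two goods, whose unit vectors we write as $a$ and $g$. There are three quasilinear agents, of whom only agent 1 is budget-constrained. Their feasible bundles and valuations are
\[V^1(0)=V^1(g)=0,\ V^1(a)=2;\qquad V^2(0)=0,\ V^2(2a)=2;\qquad V^3(a)=0,\ V^3(g)=10.\]
The only allocations are $(a,0,g)$ and $(g,0,a)$. At every whole-unit endowment, the prices $p_a=p_g=3/2$ and the allocation $(a,0,g)$ form an equilibrium.

However, at $u^1=1/2$, agent 1's Hicksian valuation of $a$ exceeds that of her other bundles by only $1/2$. A Hicksian equilibrium would have to use the efficient allocation $(a,0,g)$. This requires $p_a\le1/2$ for agent 1 and $p_a\ge1$ for agent 2. So \ref{c:hicks} fails, and it does so at the utility profile of a whole-unit endowment.
\end{example}

\section{Demand Types and the Unimodularity Theorem}\label{sec:types}

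We recall the terminology of \citet{BK}. Let $\mathcal D\subseteq\Z^I$ be a set of primitive vectors with $\mathcal D=-\mathcal D$. A valuation is \emph{of demand type $\mathcal D$} if every edge of the convex hull of each demand set is parallel to a vector in $\mathcal D$. It is \emph{concave} if every integer point in the convex hull of its domain is demanded at some prices. The set $\mathcal D$ is \emph{unimodular} if each linearly independent subset extends to an integer basis with determinant $\pm1$.

\begin{fact}[\citealp{BK}, Theorem 4.3; see also \citealp{DKM}]\label{fac:unimod}
With transferable utility, equilibria exist for all finite collections of concave valuations of demand type $\mathcal D$, and all integer total endowments in the sum of the convex hulls of their domains, if and only if $\mathcal D$ is unimodular.
\end{fact}

\begin{corollary}[Unimodularity Theorem with Budget Constraints]\label{cor:unimod}
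Consider the economies in which every Hicksian valuation with nonempty domain is concave and of demand type $\mathcal D$. Statement~\ref{c:ae} holds in all of them if and only if $\mathcal D$ is unimodular.
\end{corollary}

\begin{proof}
If $\mathcal D$ is unimodular, then Fact~\ref{fac:unimod} gives \ref{c:hicks}, and Theorem~\ref{thm:main} applies. Otherwise, Fact~\ref{fac:unimod} gives a transferable utility economy in the class that has no equilibrium at any endowment.
\end{proof}

In particular, equilibria exist for almost all money endowments under net substitutability, that is, when all Hicksian valuations are (strong) substitutes valuations.

\section{The Case of Exhaustible Budgets}\label{sec:closed}

In this section, each $U^j$ is continuous on $X^j$. Let $b^j(z)=\inf_{\mu>\ell^j(z)}U^j(\mu,z)$. We say that \emph{budgets are exhaustible} if, whenever $b^j(z)>-\infty$, agent $j$ can also consume $(\ell^j(z),z)$, with utility $b^j(z)$. This covers every continuous utility function on $[0,\infty)\times Z^j$ that is strictly increasing in money. Equilibrium is now defined using the enlarged consumption sets. The functions $S^j$ and the Hicksian economies do not change, and we keep the same sets $W(w)$.

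Statement~\ref{c:hicks} is no longer sufficient, as the following one-good version of an example of \citet{JT} shows.

\begin{example}\label{eg:JT}
An unconstrained seller with feasible set $\{0,1\}$ and zero valuation owns the only unit of a good. A buyer with borrowing limit 0 has utility
\[U(\mu,0)=\mu,\qquad U(\mu,1)=\mu+\min\{\mu,1\},\qquad U(\mu,2)=\mu+2.\]
Her Hicksian valuations are affine, so \ref{c:hicks} holds. Let her budget $m\in(0,2)$ be exhaustible. If $p\le m/2$, she demands two units. If $p>m/2$, neither agent demands any. So no equilibrium exists.
\end{example}

\subsection{The Duality and the Second Welfare Theorem}

An \emph{outcome} gives each agent a feasible consumption bundle, with goods summing to $y$. A profile $u$ is \emph{efficient} if it is the utility profile of an outcome that is not Pareto-dominated by an outcome with the same total amount of money. It is \emph{supported} if it is the utility profile of an outcome in which, at some prices, each agent's bundle is best among those that cost no more. The conclusion of the Second Welfare Theorem is that efficient profiles are supported.

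Both properties can be read off the costs of (fractional) allocations. Say that $z\in Z^j$ \emph{overshoots} at $u$ if $b^j(z)>u^j$.

\begin{lemma}\label{lem:closed}
Suppose that budgets are exhaustible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A profile $u$ is efficient if and only if $C(u)<\infty$ and no allocation of cost $C(u)$ contains an overshooting bundle.
\item A profile $u$ is supported if and only if $C(u)=\widetilde C(u)<\infty$ and no fractional allocation of this cost puts weight on an overshooting bundle.
\end{enumerate}
\end{lemma}

Call utility \emph{regular} if each function $U^j(\cdot,z)$ on $(\ell^j(z),\infty)$ and its inverse are locally absolutely continuous. This holds if utility is concave in money, or is continuously differentiable with positive derivative.

\begin{theorem}[Duality with Exhaustible Budgets]\label{thm:closed}
Suppose that budgets are exhaustible.
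\begin{enumerate}[label=\textup{(\alph*)}]
\item Statement~\ref{c:dense} holds if and only if \ref{c:hicks} holds and the supported profiles are dense in the set of efficient profiles.
\item If utility is regular, then \ref{c:ae} holds if and only if \ref{c:hicks} holds and almost all efficient profiles are supported.
\item If \ref{c:hicks} holds and all efficient profiles are supported, then, for every ownership profile, the money endowments without an equilibrium lie in a closed null set.
\end{enumerate}
\end{theorem}

Neither of the two conditions can be omitted. In Example~\ref{eg:JT}, \ref{c:hicks} holds but \ref{c:dense} fails. In Example~\ref{eg:shares}, the prices $(3/2,3/2)$ support every efficient profile, but \ref{c:hicks} fails.

\subsection{Quasilinear Utility with Budgets}

For a budget-constrained quasilinear agent,
\[S^j(z;u^j)=\max\{0,u^j-V^j(z)\}=u^j-\min\{V^j(z),u^j\}.\]
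Up to a constant, her Hicksian valuation is thus her valuation capped at $u^j$. In this case the Second Welfare Theorem follows from \ref{c:hicks}.

\begin{theorem}\label{thm:caps}
Suppose that each agent is quasilinear and is either budget-constrained or unconstrained. Whether or not budgets are exhaustible, \ref{c:ae} holds if and only if, for all $u\in\R^J$, an equilibrium exists in the transferable utility economy with valuations $\min\{V^j,u^j\}$ for the budget-constrained agents and $V^j$ for the others. In that case, for each ownership profile, the money endowments without an equilibrium lie in finitely many hyperplanes.
\end{theorem}

\begin{proof}
The stated condition is \ref{c:hicks}. By Theorems~\ref{thm:main} and~\ref{thm:closed}, the equivalence follows if, under \ref{c:hicks}, each efficient profile $u$ is supported. Suppose not. By Lemma~\ref{lem:closed}(b), some $\lambda\in\Lambda$ of cost $C(u)$ has $\lambda^j(z)>0$ for a budget-constrained agent $j$ and a bundle $z$ with $V^j(z)>u^j$. Raise $u^j$ by a small $\delta>0$. By Lemma~\ref{lem:closed}(a), the cost of every cheapest allocation rises by exactly $\delta$, and hence so does $C$. The cost of $\lambda$ rises by at most $(1-\lambda^j(z))\delta$. By (\ref{eq:gap}), this contradicts \ref{c:hicks}.

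For the last statement we argue as \citet{MT} do for housing markets. Given $w$ and $x$, the equilibrium conditions are a Boolean combination of linear inequalities in $(m,p)$. After eliminating $p$, the set of money endowments without an equilibrium is also defined by such a combination. A null set of this form lies in finitely many hyperplanes.
\end{proof}

\subsection{Housing Markets}

The next result extends Theorem 6* of \citet{MT} from definable utility functions to all continuous ones. It also allows shared ownership and collateralized borrowing.

\begin{corollary}\label{cor:house}
Suppose that each $Z^j$ consists of unit coordinate vectors and possibly $0$, and that utility is continuous. Whether or not budgets are exhaustible, for every ownership profile, equilibria exist for all money endowments outside a closed null set.
\end{corollary}

\begin{proof}
Here $\Lambda$ is a transportation polytope with integer margins, so its vertices are allocations. At an admissible profile, every cheapest fractional allocation is therefore a mixture of allocations of the same cost. So \ref{c:hicks} holds by (\ref{eq:gap}), and efficient profiles are supported by Lemma~\ref{lem:closed}. (The latter fact is, in their model, Theorem 4 of \citealp{MT}.) Apply Theorems~\ref{thm:main} and~\ref{thm:closed}(c).
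\end{proof}

\section{Auction Design}\label{sec:auctions}

Theorem~\ref{thm:caps} gives a simple test for bidding languages. Suppose that a class of valuations guarantees equilibrium with transferable utility and is closed under capping. Then bidders can be allowed to report budgets as well as valuations, and exact market-clearing prices will exist for almost all budgets. Capped valuations also appear in the liquid welfare of \citet{DPL}, but there the caps are budgets, whereas here they are utility levels.

We give two such classes. In both, an unconstrained seller with an additive valuation on $\{0,1\}^I$ owns one unit of each good.

\begin{example}[Interchangeable Goods]
Each bidder's valuation on $\{0,1\}^I$ is a nondecreasing concave function of the number of goods that she receives from her own list of acceptable goods. These are substitutes valuations \citep{Murota}, so equilibria exist with transferable utility \citep{KC}. Capping preserves their form, so equilibria exist for almost all budgets. Gross substitutability fails here. A bidder with budget 2 who values each of two goods at 3 buys both at prices $(0.4,1.5)$, but only the first at prices $(0.8,1.5)$.
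\end{example}

\begin{example}[Contiguous Blocks]
Goods are ordered on a line, and each bidder can receive either one specified interval or nothing. Capping preserves this form. Interval matrices are totally unimodular, so (\ref{eq:gap}) gives \ref{c:hicks}. Hence equilibria exist for almost all budgets, although goods are perfect complements for each bidder.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Hicksian economies govern the existence of equilibrium even when money is neither essential nor able to compensate for goods. If agents must stay above their borrowing limits, then hard budget constraints cost only a null set of endowments. If agents can reach their limits, then the only further obstruction is a failure of the Second Welfare Theorem.

Our sufficient conditions apply in particular to whole-unit endowments, but our proofs of their necessity use shares. Example~\ref{eg:shares} shows that, with hard budget constraints, a characterization for whole-unit endowments alone would have to take a different form. We leave that question open, as well as whether Theorem~\ref{thm:closed}(b) has an analogue for utility that is not regular.

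\appendix

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:old}}\label{app:main}

Statement~\ref{c:ae} implies \ref{c:dense} because $W(w)$ is open.

\subsection{Proof that \ref{c:dense} Implies \ref{c:hicks}}\label{app:nec}

Let $u$ be admissible, and let $\lambda\in\Lambda$ have cost $\widetilde C(u)$. Put
\[w^j=\sum_z\lambda^j(z)z\quad\text{and}\quad r^j=\sum_z\lambda^j(z)S^j(z;u^j).\]
If $m^j>r^j$, then $(m^j,w^j)$ is the $\lambda^j$-average of the bundles $(S^j(z;u^j)+m^j-r^j,z)$. By Lemma~\ref{lem:S}, these bundles are feasible and give utility above $u^j$. At any prices, at least one of them costs no more than their average.

Given $\varepsilon>0$, statement \ref{c:dense} therefore provides an equilibrium $(p,x)$ at some $(m,w)$ with $r^j<m^j<r^j+\varepsilon$ for all $j$, and in it each agent's utility exceeds $u^j$. So each agent consumes at least $S^j(x^j;u^j)$ in money. Summing over agents gives
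\[C(u)\le\sum_jm^j<\widetilde C(u)+n\varepsilon.\]
As $\varepsilon$ is arbitrary, (\ref{eq:gap}) gives \ref{c:hicks}.

\subsection{Proof that \ref{c:hicks} Implies \ref{c:ae}, and of the Final Assertions}\label{app:suff}

Assume \ref{c:hicks}, and fix an ownership profile $w$. We write $\ll$ for strict inequality in all coordinates.

\subsubsection*{Rescaling and Truncation}
With $\arctan\infty=\pi/2$, the function
\[\tau^j(u^j)=u^j+\sum_{z\in Z^j}\arctan S^j(z;u^j)\]
is an increasing homeomorphism of $\R$ by Lemma~\ref{lem:S}. Replacing $U^j$ by $\tau^j\circ U^j$ preserves our assumptions, the equilibria, the jumps, and the family of Hicksian economies. As each summand in $\tau^j$ is nondecreasing, after this replacement each function $\arctan S^j(z;\cdot)$ is 1-Lipschitz. We assume this from now on.

The set $W(w)$ is a countable union of boxes $Q=\{m\mid\alpha\ll m\ll\beta\}$ with $\alpha\in W(w)$, so it suffices to treat one such box. Write $(\alpha^j,w^j)$ as a convex combination of finitely many bundles in $X^j$, and let $\ul^j$ be the least of their utilities. Let $\Omega=\{u\in\R^J\mid u\ge\ul\}$ and $M=\sum_j\beta^j$. Choose $L\ge0$ with $S^j(z;\ul^j)\ge-L$ for all $j$ and $z$. Let $\theta>0$ be the smallest positive coordinate of any vertex of $\Lambda$, and choose $K>0$ with $\theta K-nL>M$. Define
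\[s^j(z;u^j)=\min\{S^j(z;u^j),K\}.\]
On $[\ul^j,\infty)$, this function takes values in $[-L,K]$ and has a Lipschitz arctangent, so it is Lipschitz.

For $u\in\Omega$, consider the programs in Fact~\ref{fac:LP} with the numbers $s^j(z;u^j)$; we call them the \emph{truncated programs}. Let $c(u)$ be their value, $P(u)$ the set of optimal price vectors, and $A(u)$ the set of allocations that are optimal in $\Lambda$. Put
\[t^j(u,p)=\min_{z\in Z^j}\{s^j(z;u^j)+p\cdot(z-w^j)\}.\]
The maps $c$ and $t=(t^j)_{j\in J}$ are Lipschitz. We have $\sum_jt^j(u,p)\le c(u)$, with equality if and only if $p\in P(u)$. A \emph{state} is a pair $(u,p)$ with $u\in\Omega$ and $p\in P(u)$. If a state has $t(u,p)\in Q$, then $c(u)<M$. As there are finitely many allocations, continuity also gives
\begin{equation}\label{eq:usc}
A(u')\subseteq A(u)\quad\text{for all $u'\in\Omega$ close enough to $u$.}
\end{equation}

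\begin{claim}\label{cl:trunc}
Let $u\in\Omega$ with $c(u)<M$. Every optimal $\lambda$ in the truncated program is supported on bundles with $S^j(z;u^j)<K$. These $\lambda$ are exactly the fractional allocations of cost $\widetilde C(u)$. Moreover, $c(u)=\widetilde C(u)=C(u)$ and $A(u)\ne\varnothing$.
\end{claim}

\begin{proof}
A vertex of $\Lambda$ that puts weight on a bundle with $s^j(z;u^j)=K$ has truncated cost at least $\theta K-nL>M$, so it is not optimal. Optimal solutions are mixtures of optimal vertices, which gives the first statement. Since $s^j\le S^j$, with equality on the supports of optimal solutions, the truncated and untruncated problems have the same value and the same solutions. So $u$ is admissible, and \ref{c:hicks} and (\ref{eq:gap}) give the rest.
\end{proof}

Say that $x\in A(u)$ \emph{hits} a jump $(\mu,z)$ of agent $j$ at $u$ if $x^j=z$ and $s^j(z;u^j)=\mu$.

\begin{claim}\label{cl:CE}
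Let $(u,p)$ be a state with $t(u,p)=m\in Q$. If $x\in A(u)$ hits no jump at $u$, then $(p,x)$ is a competitive equilibrium at $(m,w)$.
\end{claim}

\begin{proof}
By Fact~\ref{fac:LP} and Claim~\ref{cl:trunc}, $m^j=S^j(x^j;u^j)+p\cdot(x^j-w^j)$. By Lemma~\ref{lem:S}, the bundle $(S^j(x^j;u^j),x^j)$ is feasible and gives utility $u^j$. Any better bundle $(\mu,z)$ has $\mu>S^j(z;u^j)\ge s^j(z;u^j)$. Hence $\mu+p\cdot(z-w^j)>t^j(u,p)=m^j$, and the bundle is unaffordable.
\end{proof}

\subsubsection*{A Lipschitz Family of States}
Let $\rho(u,q)$ be the point of the nonempty polyhedron $P(u)$ that is nearest to $q\in\R^I$. The next claim is an instance of a known property of projections onto polyhedra \citep{Yen}; we include the short proof.

\begin{claim}\label{cl:lip}
The map $\rho:\Omega\times\R^I\to\R^I$ is Lipschitz.
\end{claim}

\begin{proof}
The set $P(u)$ is defined by the inequalities
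\[p\cdot\Big(\sum_jz^j-y\Big)\ge c(u)-\sum_js^j(z^j;u^j)\qquad\text{for all }(z^j)_j\in\prod_jZ^j.\]
These have the form $Gp\ge g(u)$ for a fixed matrix $G$ and a Lipschitz map $g(\cdot)$. It suffices to show that the projection $p$ of $q$ onto $\{p\mid Gp\ge g\}$ is Lipschitz in $(g,q)$, on the convex set of pairs for which this polyhedron is nonempty.

The projection is characterized by the existence of a set $R$ of rows and multipliers $\nu\ge0$ with $Gp\ge g$, $G_Rp=g_R$, and $p-q=G_R^\top\nu$. For fixed $R$, the triples $(g,q,p)$ that satisfy these conditions form a polyhedron. It is the graph of a function of $(g,q)$, and a function with a convex graph is affine. So the domain is covered by finitely many polyhedra on each of which the projection is affine. Subdividing line segments shows that the largest of their Lipschitz constants works globally.
\end{proof}

Let $h_0(a)=(a,\rho(a,0))$. This is a Lipschitz map from $\Omega$ to the set of states.

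\begin{claim}\label{cl:onto}
For each $m\in Q$, there is $a\in\inte\Omega$ with $t(h_0(a))=m$.
\end{claim}

\begin{proof}
Let $\phi=t\circ h_0$. Averaging over the bundles used to define $\ul^j$ shows that
\begin{equation}\label{eq:low}
a^j=\ul^j\implies\phi^j(a)\le\alpha^j<m^j.
\end{equation}
Choose $\overline u\gg\ul$ with $s^j(z;\overline u^j)=K$ for all $j$ and $z$. Map each $a$ in the box $[\ul,\overline u]$ to the point of the box nearest to $a+m-\phi(a)$. By Brouwer's theorem, this map has a fixed point $a$.

If $\phi^j(a)>m^j$, then $a^j=\ul^j$, contradicting (\ref{eq:low}). So $\phi(a)\le m$, and $c(a)=\sum_j\phi^j(a)<M$. If $\phi^j(a)<m^j$, then $a^j=\overline u^j$, contradicting the first statement of Claim~\ref{cl:trunc}. Hence $\phi(a)=m$, and (\ref{eq:low}) gives $a\gg\ul$.
\end{proof}

If there are no jumps, Claims~\ref{cl:trunc}, \ref{cl:CE}, and~\ref{cl:onto} already give an equilibrium for every $m\in Q$.

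\subsubsection*{The Exceptional Set}
Let $h=(v,q)$ be a Lipschitz map from $\Omega$ to the set of states. Given a jump $(\mu,z)$ of agent $j$, with $b=U^j(\mu^+,z)$, and a rational number $\varepsilon\ge0$, define a new map $h_{j,b,\varepsilon}=(v',\rho(v',q))$ by
\[(v')^j=\max\{v^j,b\}+\varepsilon\quad\text{and}\quad(v')^k=v^k\text{ for }k\ne j.\]
By Claim~\ref{cl:lip}, this is again a Lipschitz map into the set of states, and $h_{j,b,\varepsilon}\to h_{j,b,0}$ uniformly as $\varepsilon\to0$. Let $\mathcal H$ consist of $h_0$ and all maps obtained from it by finitely many such operations. The family $\mathcal H$ is countable.

\begin{fact}[Rademacher's theorem and the area formula; \citealp{EG}, Chapter 3]\label{fac:sard}
Let $f$ be a Lipschitz map from an open subset of $\R^n$ to $\R^n$. Call a point \emph{critical} if $f$ is not differentiable there or has a singular derivative there. The image of the set of critical points is null, as is the image of any null set.
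\end{fact}

Let $N$ be the union, over $h\in\mathcal H$, of the images of the critical points of $t\circ h$ in $\inte\Omega$. By Fact~\ref{fac:sard}, $N$ is null. Fix $m\in Q\smallsetminus N$. Call a state \emph{reachable} if it equals $h(a)$ for some $h\in\mathcal H$ and $a\in\inte\Omega$ with $t(h(a))=m$. A reachable state exists by Claim~\ref{cl:onto}. Since $m\notin N$, reachable states are stable in the following sense.

\begin{claim}\label{cl:stable}
Let $h\in\mathcal H$ and $a\in\inte\Omega$ satisfy $t(h(a))=m$. For every sufficiently small closed ball $B$ centered at $a$, there is $\delta>0$ with the following property. If $f:B\to\R^J$ is continuous and $|f-t\circ h|\le\delta$ on $B$, then $f(B)$ contains every $m'$ with $|m'-m|\le\delta$.
\end{claim}

\begin{proof}
The map $t\circ h$ has an invertible derivative $D$ at $a$. If the radius $r$ of $B$ is small, then $|D^{-1}(t(h(a'))-m)-(a'-a)|\le r/2$ for all $a'\in B$. Let $\delta=r/(4\|D^{-1}\|)$. Then $a'\mapsto a'-D^{-1}(f(a')-m')$ maps $B$ into itself. By Brouwer's theorem it has a fixed point, at which $f(a')=m'$.
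\end{proof}

\subsubsection*{Removing the Jumps}
The key step removes one jump without changing the endowment.

\begin{claim}\label{cl:step}
Let $(u,p)$ be reachable, let $(\mu,z)$ be a jump of agent $j$, and let $\eta>0$. There is a reachable state $(u',p')$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|p'-p|<\eta$ and $A(u')\subseteq A(u)$;
\item $|s^k(x^k;(u')^k)-s^k(x^k;u^k)|<\eta$ for all $x\in A(u')$ and $k\in J$; and
\item no $x\in A(u')$ hits this jump at $u'$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that some $x_*\in A(u)$ hits the jump at $u$, as otherwise $(u,p)$ itself works. By Claim~\ref{cl:trunc}, $S^j(z;u^j)=\mu<K$. Let $b=U^j(\mu^+,z)$. By Lemma~\ref{lem:S}, $u^j\le b$ and $S^j(z;b)=\mu$.

Let $\hat u$ be $u$ with its $j$th coordinate raised to $b$. Passing from $u$ to $\hat u$ weakly raises each of the numbers $s^k(\cdot\,;u^k)$ and leaves those of the bundles $x_*^k$ unchanged. This has two consequences. First, $c(\hat u)=c(u)$, and each $x\in A(\hat u)$ lies in $A(u)$ and has $s^k(x^k;\hat u^k)=s^k(x^k;u^k)$ for all $k$. Second, since $x_*^k$ attains the minimum that defines $t^k(u,p)$, we have $t(\hat u,p)=t(u,p)=m$. It follows that $p\in P(\hat u)$.

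Write $(u,p)=h(a)$ as in the definition of reachability. As $\rho(\hat u,p)=p$, we have $h_{j,b,0}(a)=(\hat u,p)$. So Claim~\ref{cl:stable} applies to $h_{j,b,0}\in\mathcal H$ at $a$. Take a small ball $B$, and then take $f=t\circ h_{j,b,\varepsilon}$ for a small rational $\varepsilon>0$. This yields reachable states $(u',p')=h_{j,b,\varepsilon}(a')$ arbitrarily close to $(\hat u,p)$.

For such a state close enough to $(\hat u,p)$, properties (i) and (ii) follow from the first consequence above, continuity, and (\ref{eq:usc}) at $\hat u$. Finally, $(u')^j\ge b+\varepsilon$, so $s^j(z;(u')^j)>\mu$ by Lemma~\ref{lem:S}. This gives (iii).
\end{proof}

\subsubsection*{Completion of the Proof}
List the jumps of all agents in a finite or infinite sequence. Starting from a reachable state $(u_0,p_0)$, obtain $(u_k,p_k)$ by applying Claim~\ref{cl:step} to $(u_{k-1},p_{k-1})$ and the $k$th jump, with
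\[\eta_k=2^{-k}\min\{1,d_1,\ldots,d_{k-1}\}.\]
Here $d_k>0$ is chosen after step $k$. If the $k$th jump is the jump $(\mu,z)$ of agent $j$, we require that $|s^j(z;u_k^j)-\mu|\ge d_k$ whenever some $x\in A(u_k)$ has $x^j=z$. This is possible by (iii). Since $\sum_{l>k}\eta_l\le d_k/2$, properties (i) and (ii) give
\begin{equation}\label{eq:margin}
|s^j(z;u_l^j)-\mu|\ge d_k/2\quad\text{whenever $l\ge k$ and some $x\in A(u_l)$ has $x^j=z$.}
\end{equation}

Suppose first that there are infinitely many jumps. The sets $A(u_k)$ are finite, nonempty, and nested, so they have a common element $x$. By (i), the prices $p_k$ converge to some $p$. By Claim~\ref{cl:trunc}, $S^j(x^j;u_k^j)<K$ for all $j$ and $k$, so the sequence $u_k$ is bounded by Lemma~\ref{lem:S}. Let $u$ be a limit point. By continuity, $(u,p)$ is a state with $t(u,p)=m$, and $x\in A(u)$. By (\ref{eq:margin}), $x$ hits no jump at $u$. Claim~\ref{cl:CE} gives an equilibrium at $(m,w)$.

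Suppose instead that there are finitely many jumps. The construction ends at a reachable state $(u,p)=h(a)$ at which no element of $A(u)$ hits a jump. By (\ref{eq:usc}) and continuity, $u$ has a neighborhood $O$ in $\Omega$ such that
\begin{equation}\label{eq:clear}
c(u')<M\text{ and no element of $A(u')$ hits a jump at $u'$,}\quad\text{for all }u'\in O.
\end{equation}
By Claim~\ref{cl:stable} with $f=t\circ h$, each $m'$ near $m$ equals $t(u',p')$ for a state with $u'\in O$. By Claims~\ref{cl:trunc} and~\ref{cl:CE}, equilibria exist on a whole neighborhood of $m$. So the interior of the set of money endowments that have an equilibrium contains $Q\smallsetminus N$, and its complement in $W(w)$ is closed and null. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:old}}

The ``if'' direction is part of Theorem~\ref{thm:main}. For the converse, suppose first that $C(u)<\infty$. Following \citet{MR} and \citet{BEJKT}, take a cheapest allocation $w$, and give agent $j$ the money endowment $m^j=S^j(w^j;u^j)$. By Lemma~\ref{lem:S}, this is a whole-unit endowment with utility profile $u$. In an equilibrium $(p,x)$, agent $j$ consumes at least $S^j(x^j;u^j)$ in money. Total money is $C(u)$, so she consumes exactly this amount and has utility $u^j$. If some $z$ had $S^j(z;u^j)+p\cdot z<S^j(x^j;u^j)+p\cdot x^j$, she could afford higher utility. So $(p,x)$ is a Hicksian equilibrium, and $C(u)=\widetilde C(u)$.

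It remains to rule out $\widetilde C(u)<C(u)=\infty$. In that case, let $u_r=u-(r,\ldots,r)$ for $r\ge0$. The function $r\mapsto C(u_r)$ is continuous into $(-\infty,\infty]$, infinite at $0$, and finite for large $r$. So for some $r$ we have $\infty>C(u_r)>\widetilde C(u)\ge\widetilde C(u_r)$, contradicting the previous paragraph.

\section{Proof of Lemma~\ref{lem:closed} and Theorem~\ref{thm:closed}}\label{app:closed}

Throughout this appendix, utility is continuous and budgets are exhaustible. Lemma~\ref{lem:S} then gives the following description of preferences.
\begin{itemize}
\item[$(*)$] A bundle $(\mu,z)$ is feasible and gives $j$ utility at least $u^j$ if and only if $\mu\ge S^j(z;u^j)$. It gives more than $u^j$ if and only if, in addition, $\mu>S^j(z;u^j)$ or $z$ overshoots.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:closed}}

By $(*)$, $C(u)$ is the least total amount of money in an outcome with utilities at least $u$. The outcomes that attain it are the cheapest allocations $x$, with money $S^j(x^j;u^j)$. An outcome with profile $u$ that uses more than $C(u)$ is dominated. So $u$ is efficient if and only if $C(u)<\infty$ and every outcome that attains $C(u)$ has profile exactly $u$. By $(*)$, this gives (a).

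Also by $(*)$, prices $p$ support an outcome with profile $u$ and allocation $x$ if and only if $(p,x)$ is a Hicksian equilibrium for $u$ at which no Hicksian demand contains an overshooting bundle. If such an equilibrium exists, then $C(u)=\widetilde C(u)$, and by Fact~\ref{fac:LP} no cheapest fractional allocation uses an overshooting bundle. Conversely, under the conditions in (b), a cheapest allocation and strictly complementary prices form such an equilibrium.

\subsection{Proof of the ``Only If'' Directions in Theorem~\ref{thm:closed}}

By $(*)$, the argument of Appendix~\ref{app:nec} applies unchanged, so each of \ref{c:dense} and \ref{c:ae} implies \ref{c:hicks}. Now let $u$ be the profile of an undominated outcome $(m^j,x^j)_{j\in J}$, and use $x$ as the ownership profile.

For (a), choose money endowments $m_k\gg m$ that converge to $m$ and have equilibria. The equilibrium utility profiles $u_k$ are supported, hence efficient by Lemma~\ref{lem:closed}, and satisfy $u_k\ge u$. Along a subsequence, the equilibrium allocation is a constant $\hat x$. Agent $j$'s equilibrium money is at least $S^j(\hat x^j;u^j)$, and total money converges, so we may assume that each agent's money converges. By $(*)$, the limit is an outcome with utilities at least $u$ and total money $\sum_jm^j$. Its profile must therefore equal $u$. By continuity, $u_k\to u$.

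For (b), if an equilibrium exists at $(m,x)$, then its utility profile is at least $u$, and hence equals $u$. So $u$ is supported. The unsupported efficient profiles thus lie in the finitely many hyperplanes $\{u^j=b^j(z)\}$, together with the images of null sets under the finitely many maps $m\mapsto(U^j(m^j,x^j))_{j\in J}$. A product of increasing, locally absolutely continuous functions maps null sets to null sets, because a product of absolutely continuous measures is absolutely continuous. So these images are null.

\subsection{Proof of the ``If'' Directions and of Part (c) in Theorem~\ref{thm:closed}}

Assume \ref{c:hicks}, and adopt the rescaling and notation of Appendix~\ref{app:suff}. The rescaling preserves the hypotheses of (a) and (c), as it is a homeomorphism. Under regularity, each function $\arctan S^j(z;\cdot)$ is continuous, monotone, and locally absolutely continuous away from at most two points. Hence $\tau^j$ is locally absolutely continuous, and in (b) the unsupported efficient profiles still form a null set after rescaling.

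We first select prices that exclude overshooting bundles. Let $q_1,q_2,\ldots$ be dense in $\R^I$. Choose weights $\gamma_k>0$ with $\sum_k\gamma_k=1$ and $\sum_k\gamma_k|q_k|<\infty$, and let
\[\sigma(u)=\sum_k\gamma_k\,\rho(u,q_k).\]
By Claim~\ref{cl:lip}, the series converges and $\sigma$ is Lipschitz. Since $P(u)$ is closed and convex, $\sigma(u)\in P(u)$.

\begin{claim}\label{cl:strict}
Let $(u,p)$ be a state with $u$ supported. Let $0<\kappa\le1$ and $p'=(1-\kappa)p+\kappa\sigma(u)$. If $m'=t(u,p')$ lies in $Q$, then an equilibrium exists at $(m',w)$.
\end{claim}

\begin{proof}
As $p'\in P(u)$, we have $c(u)<M$, so we can pick $x\in A(u)$. For each $j$ and $z$, the slack
\[s^j(z;u^j)-s^j(x^j;u^j)+q\cdot(z-x^j)\]
is an affine function of $q$ that is nonnegative on $P(u)$. By Lemma~\ref{lem:closed}(b) and Claim~\ref{cl:trunc}, no optimal solution of the truncated program uses an overshooting bundle. By strict complementarity, there is $p^*\in P(u)$ at which all overshooting bundles have positive slack. They also have positive slack at $\rho(u,q_k)$ for $q_k$ close to $p^*$, hence at $\sigma(u)$, and hence at $p'$.

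As $x^j$ does not overshoot, $(S^j(x^j;u^j),x^j)$ is feasible and gives utility $u^j$. It costs exactly agent $j$'s income at $p'$. By $(*)$, any better bundle $(\mu,z)$ has $\mu\ge s^j(z;u^j)$, and either this inequality is strict or $z$ has positive slack. So the bundle is unaffordable, and $(p',x)$ is an equilibrium.
\end{proof}

Fix $m\in Q\smallsetminus N$. There are finitely many jumps, so Appendix~\ref{app:suff} provides $h=(v,q)\in\mathcal H$, a reachable state $(u,p)=h(a)$, and a neighborhood $O$ of $u$ that satisfies (\ref{eq:clear}). Maps in $\mathcal H$ only raise utility levels, so $u\ge a\gg\ul$, and $O$ is a neighborhood of $u$ in $\R^J$. If $u'\in O$ and an element of $A(u')$ contained an overshooting bundle $z$ for agent $j$, it would hit the jump $(\ell^j(z),z)$. So by Claim~\ref{cl:trunc} and Lemma~\ref{lem:closed}(a), every profile in $O$ is efficient.

For (a), take supported profiles $u'\to u$ and let $\kappa\downarrow0$. Then
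\[t\big(u',(1-\kappa)\rho(u',p)+\kappa\sigma(u')\big)\to m.\]
By Claim~\ref{cl:strict}, $m$ is a limit of money endowments that have equilibria. Since $Q\smallsetminus N$ is dense in $Q$, this proves (a).

For (b) and (c), given $e\in\R^J_{\ge0}$ and $0<\kappa\le1$, let $v_e=v+e$ and
\[f_{e,\kappa}=t\big(v_e,(1-\kappa)\rho(v_e,q)+\kappa\sigma(v_e)\big).\]
These maps are Lipschitz, and they converge to $t\circ h$ uniformly on compact sets as $(e,\kappa)\to0$. By Claim~\ref{cl:stable}, there are a closed ball $B\subseteq\inte\Omega$ centered at $a$ and an open set $Q_m\subseteq Q$ containing $m$ such that
\[v_e(B)\subseteq O\quad\text{and}\quad f_{e,\kappa}(B)\supseteq Q_m\]
for all sufficiently small $e$ and $\kappa$. Under the hypothesis of (c), all profiles in $O$ are supported. Claim~\ref{cl:strict} then gives equilibria throughout $Q_m$, which proves (c).

Under the hypothesis of (b), let $E$ be a null Borel set that contains the unsupported efficient profiles. For each $a'\in B$, the set of $e$ with $v(a')+e\in E$ is null. By Fubini's theorem, we can choose a small $e\gg0$ such that $B_e=\{a'\in B\mid v_e(a')\in E\}$ is null. By Fact~\ref{fac:sard}, $f_{e,\kappa}(B_e)$ is null, and Claim~\ref{cl:strict} gives an equilibrium at every point of $Q_m$ outside this set. Countably many of the sets $Q_m$ cover $Q\smallsetminus N$, which proves (b).

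\end{document}
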